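# The Korotyaev–Saburova bandwidth theorem from orthonormal test vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev and Saburova proved that the spectral bands of a Schrödinger operator on a periodic graph have total length at most twice the number of bridges. Their theorem also covers gaps, sharpness and non-degeneracy of the first band. We give a short proof of the whole theorem. Once the bands are defined, it uses only the spectral theorem, elementary linear algebra and the Cauchy–Schwarz inequality. It needs no comparison matrices, eigenvalue monotonicity, interlacing, Perron–Frobenius theory or finitely supported eigenfunctions. The main observation is that the trace formula remains true, up to the number of bridges, when each eigenvalue is evaluated at its own quasimomentum.

## 1. The theorem

Let $\Gamma=(V,\mathcal E)$ be a connected, locally finite graph, with loops and multiple edges allowed. Suppose that $\mathbb Z^d$, $d\ge1$, acts on $\Gamma$, freely on $V$ and with finitely many orbits. Write the action as $v\mapsto v+m$. Every edge, including every loop, gives two oriented edges. The degree $\varkappa_u$ is the number of oriented edges starting at $u$.

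For a real periodic potential $Q$, the operator $H=\Delta+Q$ on $\ell^2(V)$ is
$$
(Hf)(u)=p(u)f(u)-\sum_{u\to w}f(w),\qquad p(u)=\varkappa_u+Q(u),
$$
where the sum runs over the oriented edges starting at $u$. The same formula defines $Hf$ for every function $f:V\to\mathbb C$.

Fix a set $V_f$ of representatives of the $\nu$ vertex orbits. In [KS14] the graph lies in $\mathbb R^d$ and $V_f=V\cap[0,1)^d$. Let $\mathcal A_f$ be the set of oriented edges starting in $V_f$. Each $\mathbf e\in\mathcal A_f$ runs from $u$ to $v+\tau(\mathbf e)$ for unique $u,v\in V_f$ and $\tau(\mathbf e)\in\mathbb Z^d$. We write $\mathbf e=(u,v)$ and call $\mathbf e$ a *bridge* if $\tau(\mathbf e)\neq0$.

Let $\mathcal B$ be the set of bridges and $\beta=\#\mathcal B$. As in [KS14], bridges are oriented, so the lattice $\mathbb Z^d$ has $\beta=2d$.

**Bands.** The unitary Fourier transform $\hat f(\theta,v)=\sum_m e^{-im\cdot\theta}f(v+m)$, where $\theta\in\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$ and $v\in V_f$, turns translation by $\tau$ into multiplication by $e^{i\tau\cdot\theta}$. It therefore turns $H$ into multiplication by the $\nu\times\nu$ matrix $H(\theta)$ given by
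$$
(H(\theta)x)(u)=p(u)x(u)-\sum_{\mathbf e=(u,v)\in\mathcal A_f}e^{i\tau(\mathbf e)\cdot\theta}x(v).
\tag{1}
$$
This matrix is Hermitian, because reversing an edge changes the sign of $\tau$. Its quadratic form is
$$
\langle H(\theta)x,x\rangle=\sum_{u\in V_f}p(u)|x(u)|^2-\sum_{\mathbf e=(u,v)\in\mathcal A_f}e^{i\tau(\mathbf e)\cdot\theta}x(v)\overline{x(u)}.
\tag{2}
$$

The eigenvalues $\lambda_1(\theta)\le\dots\le\lambda_\nu(\theta)$ are continuous in $\theta$. Their ranges are the *bands* $\sigma_n=[\lambda_n^-,\lambda_n^+]$. The spectrum of multiplication by a continuous Hermitian matrix function on $\mathbb T^d$ is the union of the spectra of its values [RS78, Theorem XIII.85]. Thus $\sigma(H)=\bigcup_n\sigma_n$.

The *gaps* $\gamma_1,\dots,\gamma_s$ are the bounded components of $\mathbb R\setminus\sigma(H)$. Remark 1 explains why this is the right convention. Put
$$
\varkappa_+=\max_u\varkappa_u,\qquad q_\bullet=\max Q-\min Q,\qquad \lambda_\nu^{0+}=\max\sigma(\Delta).
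$$

**Theorem.**

**(a)** $|\sigma(H)|\le\sum_{n=1}^\nu|\sigma_n|\le2\beta$.

**(b)** $\lambda_1(\theta)>\lambda_1(0)$ for every $\theta\ne0$. In particular, the first band is non-degenerate.

**(c)** With $C_0=\max\{\lambda_\nu^{0+}-q_\bullet,\ q_\bullet-2\varkappa_+\}$,
$$
\sum_{j=1}^s|\gamma_j|\ \ge\ \lambda_\nu^+-\lambda_1^--2\beta\ \ge\ C_0-2\beta .
$$

**(d)** Suppose that every bridge has the form $(o,o)$ for one vertex $o\in V_f$. Suppose also that some $\theta_0$ satisfies $\cos(\tau(\mathbf e)\cdot\theta_0)=-1$ for all bridges $\mathbf e$. Then, for every $Q$, both inequalities in (a) and the first inequality in (c) are equalities, and $\sigma_n=[\lambda_n(0),\lambda_n(\theta_0)]$.

The hypotheses of (d) hold, with $\theta_0=(\pi,\dots,\pi)$, for the lattice $\mathbb Z^d$ with a copy of any fixed finite connected rooted graph attached at each vertex.

This contains the main theorem of Korotyaev and Saburova [KS14, Theorem 2.1], including the sharpness statement to which it refers. They prove non-degeneracy of the first band under the hypothesis that some entry of $\Delta(\theta)$ has non-constant modulus. Part (b) does not need that hypothesis.

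## 2. Earlier proofs and what is new

**The bandwidth bound.** The shortest earlier method I know is Kutsenko's [Ku10, Ku12], used for graphs in [BKS13, KS14]. It has four steps:

1. Construct constant matrices $H_0$ and $B$.
2. Prove the operator inequalities $H_0-B\le H(\theta)\le H_0+B$.
3. Apply Weyl's monotonicity theorem to every eigenvalue.
4. Take traces.

Korotyaev and Saburova later bounded the total bandwidth by four times the Betti number of the quotient graph [KS17], and then by $4\mathcal I$ for an invariant $\mathcal I\le\beta/2$ [KS20]. Remark 2 recovers these bounds for $H$. Saburova's recent paper [Sa26] treats a different question, the decay of the bandwidth at large coupling.

**The first band.** The identity $\lambda_1^-=\lambda_1(0)$ is due to Sy and Sunada [SS92]. The non-degeneracy proof in [KS14] uses the Perron–Frobenius theorem and strict monotonicity of the spectral radius. Unconditional non-degeneracy was proved in [KS19] for operators built from the normalized Laplacian, and by Sabri and Youssef [SY23, Theorem 2.7] for all positive edge weights. See [KPST24] for graphs that are not locally finite.

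The simplest of these proofs that I know is that of Sabri and Youssef. It first shows that a flat band has a finitely supported eigenfunction. It then restricts this function to a suitable finite connected subgraph and applies Perron–Frobenius.

**What is new.** The contribution is the proof. I do not claim the statements (a)–(d) as new.

| Part | Inputs of the earlier proofs | Used here |
|---|---|---|
| (a) | Comparison matrices, operator inequalities, Weyl monotonicity | Orthonormal test vectors and Cauchy–Schwarz |
| (b) | Perron–Frobenius, with either finitely supported eigenfunctions or an extra hypothesis | Zeros of a nonnegative solution spread to neighbours |
| (c) | Weyl's perturbation inequalities in each fibre | The triangle inequality |
| (d) | Weyl monotonicity and Cauchy interlacing | A trace and a determinant |

The main change is in (a). We estimate the mixed sum $\sum_n\lambda_n(\theta_n)$ directly and never bound an individual band. I have not found this argument in the literature on periodic operators.

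Two of the devices are classical. Choosing orthonormal vectors from subspaces of increasing dimension is a standard way to treat sums of eigenvalues, as in Wielandt [W55]. Here the subspaces come from $\nu$ different matrices. Comparing a ground state with its modulus is also standard; see [RS78, Section XIII.12].

## 3. Proof

### (a) Total bandwidth

Let
$$
T=\sum_{u\in V_f}p(u)-\#\{\mathbf e=(u,u)\in\mathcal A_f:\ \tau(\mathbf e)=0\}.
$$
We show that for arbitrary points $\theta_1,\dots,\theta_\nu\in\mathbb T^d$,
$$
T-\beta\ \le\ \sum_{n=1}^\nu\lambda_n(\theta_n)\ \le\ T+\beta.
\tag{3}
$$

Choose unit vectors $x_1,\dots,x_\nu$ in turn, with $x_n$ in the span of the first $n$ eigenvectors of $H(\theta_n)$ and orthogonal to $x_1,\dots,x_{n-1}$. This is possible because we impose $n-1$ linear conditions on an $n$-dimensional space. By this choice,
$$
\lambda_n(\theta_n)\ge\langle H(\theta_n)x_n,x_n\rangle .
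$$

The square matrix $(x_n(u))$ is unitary, so $\sum_n x_n(v)\overline{x_n(u)}=\delta_{uv}$. Summing (2) over $n$ therefore gives
$$
\sum_n\langle H(\theta_n)x_n,x_n\rangle
=T-\sum_{\mathbf e=(u,v)\in\mathcal B}\ \sum_n e^{i\tau(\mathbf e)\cdot\theta_n}x_n(v)\overline{x_n(u)} .
$$
By Cauchy–Schwarz, each of the $\beta$ inner sums has modulus at most $1$. This proves the lower bound in (3).

For the upper bound, choose the vectors in the order $x_\nu,\dots,x_1$, with $x_n$ in the span of the eigenvectors of $H(\theta_n)$ numbered $n,\dots,\nu$. Then $\lambda_n(\theta_n)\le\langle H(\theta_n)x_n,x_n\rangle$, and the same identity applies.

Now take each $\theta_n$ to be a maximum point of $\lambda_n$, and then a minimum point. By (3),
$$
\sum_n|\sigma_n|=\sum_n\lambda_n^+-\sum_n\lambda_n^-\le(T+\beta)-(T-\beta)=2\beta .
$$
Finally, $|\sigma(H)|\le\sum_n|\sigma_n|$ because the bands cover the spectrum. ∎

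### (b) The first band

Put $\lambda=\lambda_1^-$, and let $\theta$ be any point with $\lambda_1(\theta)=\lambda$. We must show that $\theta=0$. Fix $o\in V_f$ and take a unit vector $x$ with $H(\theta)x=\lambda x$. Multiplying by a phase, we may assume $x(o)\ge0$.

By (2) and the triangle inequality,
$$
\langle H(0)|x|,|x|\rangle\le\langle H(\theta)x,x\rangle=\lambda .
$$
No eigenvalue of $H(0)$ is smaller than $\lambda$, so $H(0)|x|=\lambda|x|$.

Extend $x$ to $V$ by $f(v+m)=e^{im\cdot\theta}x(v)$. By (1), the two eigenvalue equations say that $Hf=\lambda f$ and $H|f|=\lambda|f|$ pointwise on $V$. Since $H$ has real coefficients, the function
$$
g=|f|-\operatorname{Re}f\ \ge0
$$
also satisfies $Hg=\lambda g$.

At a zero $u$ of $g$, this equation reads $\sum_{u\to w}g(w)=0$, so $g$ vanishes at every neighbour of $u$. Since $g(o)=0$ and $\Gamma$ is connected, $g\equiv0$. Hence $f=|f|$ is periodic and nonzero, which forces $\theta=0$. ∎

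### (c) Gaps

The gaps and the spectrum partition $[\lambda_1^-,\lambda_\nu^+]$, so
$$
\sum_j|\gamma_j|=\lambda_\nu^+-\lambda_1^--|\sigma(H)|.
\tag{4}
$$
The first inequality now follows from (a).

For a bounded self-adjoint operator $A$, put
$$
W(A)=\max\sigma(A)-\min\sigma(A)=\sup_{\|f\|=\|g\|=1}\bigl(\langle Af,f\rangle-\langle Ag,g\rangle\bigr).
$$
The last expression shows that $W$ is a seminorm. Clearly $W(Q)=q_\bullet$. Also $W(\Delta)=\lambda_\nu^{0+}\le2\varkappa_+$, because the matrix $\Delta(0)$ annihilates constants and
$$
0\le\langle\Delta f,f\rangle=\sum_{\{u,w\}\in\mathcal E}|f(u)-f(w)|^2\le2\varkappa_+\|f\|^2 .
$$
The triangle inequality for $W$ gives
$$
\lambda_\nu^+-\lambda_1^-=W(\Delta+Q)\ge|\lambda_\nu^{0+}-q_\bullet|\ge C_0 .\qquad∎
$$

### (d) Sharpness

Under the hypotheses, $H(\theta)=M-t(\theta)P$. Here $M$ is a constant matrix, $P$ is the projection onto the coordinate $o$, and $t(\theta)=\sum_{\mathbf e\in\mathcal B}\cos(\tau(\mathbf e)\cdot\theta)$. Since $t(0)=\beta$ and $t(\theta_0)=-\beta$,
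$$
\sum_n|\sigma_n|\ge\sum_n\bigl(\lambda_n(\theta_0)-\lambda_n(0)\bigr)=\operatorname{Tr}\bigl(H(\theta_0)-H(0)\bigr)=2\beta .
$$
By (a), equality holds, and hence it holds term by term. Thus $\sigma_n=[\lambda_n(0),\lambda_n(\theta_0)]$.

It remains to show that the bands overlap only in a null set. Let $r(\lambda)$ be the minor of $M-\lambda$ obtained by deleting row and column $o$, with $r=1$ if $\nu=1$. It is a nonzero polynomial, and
$$
\det(H(\theta)-\lambda)=\det(M-\lambda)-t(\theta)\,r(\lambda).
$$
Suppose that $\lambda=\lambda_j(\theta)=\lambda_k(\theta')$ and $r(\lambda)\ne0$. This identity gives $t(\theta)=t(\theta')$, so $H(\theta)=H(\theta')$. The matrix $H(\theta)-\lambda$ has the nonzero minor $r(\lambda)$ of order $\nu-1$. So $\lambda$ is a simple eigenvalue, and $j=k$.

Distinct bands therefore meet only at the finitely many zeros of $r$. Hence $|\sigma(H)|=\sum_n|\sigma_n|=2\beta$, and (4) gives equality in the first inequality of (c). ∎

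## 4. Two remarks

**Remark 1 (the meaning of "gap").** The proof in [KS14] uses identity (4), and so uses gaps in our sense. The text of [KS14], however, defines a gap as an interval between neighbouring *non-degenerate* bands.

Let $\Lambda$ be the top of the highest non-degenerate band. By (b), the gaps in that narrower sense have total length
$$
\Lambda-\lambda_1^--|\sigma(H)|\ \ge\ \Lambda-\lambda_1^--2\beta .
$$
So the two conventions give the same total, and (c) holds for both, unless $\lambda_\nu^+$ is an isolated point of the spectrum.

In that exceptional case (c) can be false under the narrower convention. To each vertex of $\mathbb Z^2$ attach two new vertices, each joined to it by one edge and joined to each other by five edges. Take $Q=0$. Then $\beta=4$ and
$$
H(\theta)=\begin{pmatrix}6-t(\theta)&-1&-1\\-1&6&-5\\-1&-5&6\end{pmatrix},\qquad t(0)=4,\quad t(\theta_0)=-4 .
$$
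By (d), the bands are
$$
\Bigl[0,\tfrac{11-\sqrt{89}}2\Bigr],\qquad\Bigl[3,\tfrac{11+\sqrt{89}}2\Bigr],\qquad\{11\}.
$$
Both lower bounds in (c) equal $3$, while the interval between the two non-degenerate bands is shorter than $3$. The interval below the isolated top band must therefore be counted as a gap.

**Remark 2 (the later bounds).** For any $h:V_f\to\mathbb R^d$, put $\tau_h(\mathbf e)=\tau(\mathbf e)+h(v)-h(u)$ for $\mathbf e=(u,v)$. Replacing $\tau$ by $\tau_h$ in (1), with $\theta\in\mathbb R^d$, conjugates $H(\theta)$ by the unitary matrix $\operatorname{diag}(e^{ih(v)\cdot\theta})$. The eigenvalues are unchanged, and the proof of (a) applies verbatim. Hence
$$
\sum_n|\sigma_n|\le2\min_h\#\{\mathbf e\in\mathcal A_f:\ \tau_h(\mathbf e)\ne0\}.
$$
The forms $\tau_h$ are exactly the 1-forms with the same cycle sums as $\tau$. So the right-hand side is the bound $4\mathcal I$ of [KS20, Theorem 2.4]. Choosing $h$ so that $\tau_h$ vanishes on a spanning tree of the quotient graph gives four times its Betti number.
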